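\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Mod}{Mod}

\title{A short proof that modulus interpolates among\\
standard graph theoretic quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albin, Brunner, Perez, Poggi-Corradini and Wiens showed that the
$p$-modulus of walks on a graph interpolates among max-flow or min-cut,
effective conductance, and reciprocal shortest path length. Their proof
quotes the Max-Flow Min-Cut Theorem. This paper proves their theorem
from the definitions, using only compactness and the convexity of power
functions. The main step is that a maximum flow with the fewest saturated
edges exhibits a minimum cut. Verifying this takes one rerouting of one
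path, with no residual graph, flow decomposition or duality theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The graph in Figure~\ref{fig:example}, with unit weights, illustrates both
the theorem and the proof. Between $s$ and $t$, the minimum cut is $1$, the
effective conductance is $3/5$, and the reciprocal of the distance is
$1/2$. By the main theorem of~\cite{ABPPW}, these are the values at
$p=1,2,\infty$ of a single quantity, the $p$-modulus of the walks from $s$
to $t$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node (s) at (0,0) {$s$};
\node (a) at (1,1.1) {$a$};
\node (b) at (2,0) {$b$};
\node (t) at (4,0) {$t$};
\draw (s)--(a) (a)--(b) (s)--(b) (b)--(t);
\end{tikzpicture}
\caption{A triangle with a pendant edge.}\label{fig:example}
\end{figure}

The difficulty of that theorem lies at $p=1$, where one needs a flow along
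paths and a cut of the same value. A naive attempt is to take a maximum
flow and cut around the set $S$ of vertices that can be reached from $s$
through edges with spare capacity. This can fail. One unit sent along
$sabt$ is a maximum flow, but it gives $S=\{s,b\}$, whose boundary has
three edges. The usual remedy is to pass to flows on edges, allow backward
steps in the definition of $S$, and recover the paths afterward.

One can instead keep the naive definition and change the flow. Diverting a
little of it from $sabt$ to $sbt$ leaves only $bt$ saturated. Now
$S=\{s,a,b\}$, and its boundary is the minimum cut. The same diversion
works on every graph, so the naive attempt succeeds whenever the maximum
flow saturates as few edges as possible.

By the main theorem of~\cite{ABPPW} we mean its Theorems 4.1, 4.2, 4.4, 5.2
and 5.3 together, a grouping also used in~\cite{ACFP,AFP}. We prove all of
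it, as follows.
\begin{itemize}
\item The $\infty$-modulus is the reciprocal of the shortest length
  (Theorem~\ref{thm:inf}). Extremal densities of connecting families are
  potential drops, so the $2$-modulus is the effective conductance
  (Theorem~\ref{thm:potential}). These two arguments are the known ones,
  slightly trimmed.
\item The $1$-modulus, the maximum flow and the minimum cut are equal
  (Theorem~\ref{thm:one}). This is the principal simplification, and it
  covers directed graphs too.
\item The modulus is monotone and continuous in $p$, with the expected
  limit as $p\to\infty$ (Theorem~\ref{thm:p}). One two-sided inequality
  replaces the separate arguments for normalized monotonicity, for the
  limit, and for continuity from each side.
\end{itemize}
Section~\ref{sec:rho}, which the main theorem does not need, recovers the
two theorems of~\cite{ABPPW} on extremal densities without Clarkson's
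inequalities. Section~\ref{sec:related} compares the proof with earlier
ones, of which the closest is Ford and Fulkerson's~\cite{FF56}.

\section{The modulus}\label{sec:modulus}

\subsection{Walks, densities, and energy}

Let $G=(V,E,\sigma)$ be a finite simple graph, directed or not, with
weights $\sigma:E\to(0,\infty)$. For $D\subseteq E$, write
$\sigma(D):=\sum_{e\in D}\sigma(e)$. A \emph{density} is a function
$\rho:E\to[0,\infty)$. It gives the walk $\gamma=e_1\ldots e_r$ the length
$\ell_\rho(\gamma):=\sum_i\rho(e_i)$.

We let $\Gamma$ be a nonempty, possibly infinite, family of walks, each
with at least one edge, and $\ell(\Gamma)$ the least number of steps of a
walk in $\Gamma$. For $s\ne t$, the \emph{connecting family} $\Gamma(s,t)$
consists of all walks from $s$ to $t$. A density is \emph{admissible},
written $\rho\in A(\Gamma)$, if $\ell_\rho(\gamma)\ge1$ for all
$\gamma\in\Gamma$. Put
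\[
  \E_p(\rho):=\sum_{e\in E}\sigma(e)\rho(e)^p\quad(1\le p<\infty),\qquad
  \E_\infty(\rho):=\max_{e\in E}\rho(e),\qquad
  \Mod_p(\Gamma):=\inf_{\rho\in A(\Gamma)}\E_p(\rho).
\]
An admissible density attaining the infimum is \emph{extremal}.

\subsection{Extremal densities}

\begin{lemma}\label{lem:extremal}
For $1\le p<\infty$ there is an extremal density with values in $[0,1]$.
For $1<p<\infty$ it is the only extremal density.
\end{lemma}

\begin{proof}
If $\rho$ is admissible, so is $\min\{\rho,1\}$, because a walk whose
length changes contains an edge of new length $1$. The energy does not
increase. It therefore suffices to minimize over $A(\Gamma)\cap[0,1]^E$,
which is compact and contains $\rho\equiv1$. For $p>1$, the energy is
strictly convex on the convex set $A(\Gamma)$.
\end{proof}

\section{Connections to classical graph quantities}\label{sec:connections}

\subsection{Shortest path}

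\begin{theorem}\label{thm:inf}
For every $\Gamma$, we have $\Mod_\infty(\Gamma)=1/\ell(\Gamma)$.
\end{theorem}

\begin{proof}
The constant density $1/\ell(\Gamma)$ is admissible. Testing any
admissible $\rho$ on a walk with $\ell(\Gamma)$ steps gives
$1\le\ell(\Gamma)\E_\infty(\rho)$.
\end{proof}

\subsection{Effective conductance}

Suppose $G$ is undirected. Call $\phi:V\to\mathbb{R}$ a \emph{potential}
if $\phi(s)=0$ and $\phi(t)=1$, and let $d\phi$ be the density
$d\phi(x,y):=|\phi(x)-\phi(y)|$. As in~\cite{ABPPW}, the effective
conductance $C_{\mathrm{eff}}(s,t)$ is the least power $\E_2(d\phi)$ of a
potential. The case $p=2$ of the next theorem is due to
Duffin~\cite{Duffin}.

\begin{theorem}\label{thm:potential}
Let $G$ be undirected and $1\le p<\infty$. Every extremal density $\rho^*$
for $\Gamma(s,t)$ equals $d\phi^*$ for a potential $\phi^*$ that minimizes
$\E_p(d\phi)$ among all potentials. In particular,
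$\Mod_2(\Gamma(s,t))=C_{\mathrm{eff}}(s,t)$.
\end{theorem}

\begin{proof}
For every potential $\phi$, the triangle inequality makes $d\phi$
admissible, so
\begin{equation}\label{eq:potential}
  \E_p(\rho^*)\le\E_p(d\phi).
\end{equation}
Let $\phi^*(x)$ be the smaller of $1$ and the $\rho^*$-distance from $s$ to
$x$, the latter being infinite if $x$ cannot be reached. Since $\rho^*$ is
admissible, $\phi^*$ is a potential. Extending walks by an edge $(x,y)$, in
either direction, shows that $d\phi^*(x,y)\le\rho^*(x,y)$. Strict
inequality on any edge would contradict~\eqref{eq:potential}. Hence
$d\phi^*=\rho^*$, and~\eqref{eq:potential} says that $\phi^*$ is a
minimizer.
\end{proof}

\subsection{Max-flow and min-cut}

Let $P$ be the finite set of simple paths from $s$ to $t$. A \emph{flow} is
a function $\lambda:P\to[0,\infty)$ whose \emph{load}
$\eta(e):=\sum_{\gamma\ni e}\lambda(\gamma)$ is at most $\sigma(e)$ on
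every edge. Its \emph{value} is $|\lambda|:=\sum_\gamma\lambda(\gamma)$,
and an edge is \emph{saturated} if $\eta(e)=\sigma(e)$.

A set $D\subseteq E$ is \emph{disconnecting} if it meets every path in $P$,
or equivalently every walk in $\Gamma(s,t)$. A \emph{cut} is a
disconnecting set that is minimal under inclusion. Since $\sigma>0$, the
minimum of $\sigma(D)$ is the same over cuts as over disconnecting sets.

\begin{theorem}\label{thm:one}
On a directed or undirected graph,
\[
  \max_{\lambda\text{ a flow}}|\lambda|
  =\Mod_1(\Gamma(s,t))
  =\min_{D\text{ a cut}}\sigma(D).
\]
\end{theorem}

\begin{proof}
For a flow $\lambda$ and an admissible $\rho$,
\[
  |\lambda|\le\sum_{\gamma\in P}\lambda(\gamma)\ell_\rho(\gamma)
  =\sum_{e\in E}\eta(e)\rho(e)\le\E_1(\rho).
\]
The indicator of a disconnecting set $D$ is admissible. Thus
$|\lambda|\le\Mod_1(\Gamma(s,t))\le\sigma(D)$, and it remains to find one
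pair with $|\lambda|=\sigma(D)$.

The flows form a nonempty compact set, so there are flows of maximum value.
Among them, \emph{choose $\lambda$ with the fewest saturated edges}. Let
$S$ consist of $s$ and the vertices reachable from $s$ along unsaturated
edges. Then $t\notin S$, since an unsaturated path to $t$ could carry more
flow. So the set $D$ of edges from $S$ to $V\setminus S$ is disconnecting.
All its edges are saturated, by the definition of $S$.

Suppose $\lambda(\gamma)>0$, and split $\gamma=\alpha\beta$ at its last
vertex $x$ in $S$. Let $\alpha'$ be a simple path of unsaturated edges from
$s$ to $x$. (If $x=s$, both $\alpha$ and $\alpha'$ are empty.) Since
$\alpha'$ stays in $S$ and $\beta$ meets $S$ only at $x$, we have
$\alpha'\beta\in P$. Move a small amount of flow from $\alpha\beta$ to
$\alpha'\beta$. The value is unchanged and the load rises only on
unsaturated edges, so the result is a maximum flow with no newly saturated
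edge. A saturated edge of $\alpha$, being absent from $\alpha'$, would
become unsaturated, contrary to the choice of $\lambda$. Hence $\alpha$
contains no edge of $D$.

It follows that $\gamma$ contains exactly one edge of $D$, the first edge
of $\beta$. Therefore
\[
  \sigma(D)=\sum_{e\in D}\eta(e)
  =\sum_{\gamma\in P}\lambda(\gamma)\,|\gamma\cap D|=|\lambda|.\qedhere
\]
\end{proof}

\section{Dependence on the exponent $p$}\label{sec:p}

To compare different exponents, normalize the weights to have total mass
one. Set
\[
  M_p:=\left(\frac{\Mod_p(\Gamma)}{\sigma(E)}\right)^{1/p}\quad(p<\infty),
  \qquad M_\infty:=\Mod_\infty(\Gamma),\qquad
  \kappa:=\frac{\sigma(E)}{\min_{e}\sigma(e)},
\]
and read $1/\infty$ as $0$.

\begin{theorem}\label{thm:p}
For every $\Gamma$ and $1\le p<q\le\infty$,
\begin{equation}\label{eq:sandwich}
  M_p\le M_q\le\kappa^{1/p-1/q}M_p.
\end{equation}
The function $p\mapsto\Mod_p(\Gamma)$ is continuous and nonincreasing on
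$[1,\infty)$, and
\[
  \lim_{p\to\infty}\Mod_p(\Gamma)^{1/p}=\Mod_\infty(\Gamma)
  =\frac1{\ell(\Gamma)}.
\]
\end{theorem}

\begin{proof}
Write $\|\rho\|_p:=(\E_p(\rho)/\sigma(E))^{1/p}$ and
$\|\rho\|_\infty:=\E_\infty(\rho)$. Then $\|\rho\|_p\le\|\rho\|_q$,
trivially if $q=\infty$ and by the convexity of $u\mapsto u^{q/p}$
otherwise. Keeping only an edge where $\rho$ is largest gives
$\|\rho\|_\infty\le\kappa^{1/p}\|\rho\|_p$, and so, for finite $q$,
\[
  \|\rho\|_q^q\le\|\rho\|_\infty^{q-p}\|\rho\|_p^p
  \le\kappa^{q/p-1}\|\rho\|_p^q.
\]
Taking infima over $A(\Gamma)$ proves~\eqref{eq:sandwich}.

Since $M_\infty=1/\ell(\Gamma)>0$, \eqref{eq:sandwich} shows that
$\log M_p$ is a Lipschitz function of $1/p\in[0,1]$. As
$\Mod_p(\Gamma)=\sigma(E)M_p^p$, this gives both the continuity and the
limit. Finally, let $p<q<\infty$ and let $\rho\le1$ be extremal for $p$, as
in Lemma~\ref{lem:extremal}. Then
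$\Mod_q(\Gamma)\le\E_q(\rho)\le\E_p(\rho)=\Mod_p(\Gamma)$.
\end{proof}

This completes the proof of the main theorem.

\section{Behavior of the extremal density}\label{sec:rho}

Theorems 6.3 and 6.6 of~\cite{ABPPW} are derived there from a stability
estimate based on Clarkson's inequalities. Compactness is enough for both.
In this section the weights are shown in the notation, and
$\rho_{p,\sigma}$ is the extremal density of a fixed family $\Gamma$.

\begin{theorem}\label{thm:rho}
The density $\rho_{p,\sigma}$ depends continuously on
$(p,\sigma)\in(1,\infty)\times(0,\infty)^E$, and
\[
  \frac{\partial\Mod_p(\Gamma;\sigma)}{\partial\sigma(e)}
  =\rho_{p,\sigma}(e)^p.
\]
\end{theorem}

\begin{proof}
Let $(p_k,\sigma_k)\to(p,\sigma)$. The densities $\rho_{p_k,\sigma_k}$ lie
in the compact set $A(\Gamma)\cap[0,1]^E$ and satisfy
$\E_{p_k}(\rho_{p_k,\sigma_k};\sigma_k)\le
\E_{p_k}(\rho_{p,\sigma};\sigma_k)$. The energy is jointly continuous, so
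every limit point is extremal for $(p,\sigma)$ and hence equals
$\rho_{p,\sigma}$. This proves continuity.

Now obtain $\sigma'$ from $\sigma$ by adding a small $h\ne0$ to the weight
of $e$. Testing each of the two modulus problems with the extremal density
of the other gives
\[
  h\,\rho_{p,\sigma'}(e)^p
  \le\Mod_p(\Gamma;\sigma')-\Mod_p(\Gamma;\sigma)
  \le h\,\rho_{p,\sigma}(e)^p.
\]
Divide by $h$ and let $h\to0$.
\end{proof}

\section{Related work}\label{sec:related}

The proof of the case $p=1$ in~\cite{ABPPW} combines weak Lagrange duality
with the Max-Flow Min-Cut Theorem for flows along paths, which it quotes. A
complete proof has to include that theorem, since it is part of the
statement. There are three standard ways to supply it.

The closest to ours is the original one of Ford and Fulkerson~\cite{FF56}.
They average maximum flows and consider the edges saturated by all of them.
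They show that these edges disconnect, that each is always crossed in the
same direction, that a subset of ``left arcs'' defined through this
orientation still disconnects, and that no path carrying flow contains two
left arcs. The ideas of rerouting an initial segment through unsaturated
edges and of counting single crossings are theirs; see also
Hoffman~\cite{Hoffman} for an abstract theory of such path switching. Our
proof is a shortening of theirs. The tie-breaking rule replaces the
averaging, and taking $D$ to be the boundary of $S$ makes it disconnecting
by construction. This removes the orientation argument and the proof that
the left arcs disconnect. Tie-breaking of this kind is a common device. We
do not know an earlier source for this form of the proof, although an
argument so short may be folklore.

The textbook proof~\cite{FF62} works with flows on edges. It needs the
conservation law and its summed form across a cut, augmentation along paths
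with backward steps, and then an inductive decomposition into paths and
cycles to reach the statement of Theorem~\ref{thm:one}. We borrow from it
the use of a reachable set, and replace these three steps by the one
rerouting. The third route is linear programming~\cite{DF}. It needs the
strong duality theorem and then an integrality or rounding argument to turn
an optimal density into a cut. Neither is used here.

The remaining ideas are not new. Lemma~\ref{lem:extremal},
Theorem~\ref{thm:inf} and the two monotonicity statements are proved
essentially as in~\cite{ABPPW}. The distance potential of
Theorem~\ref{thm:potential} is used in~\cite{Duffin,ABPPW}. Truncating it
at $1$ is standard in the comparison of modulus with
capacity~\cite[Chapter~7]{Heinonen}, and here it avoids normalizing
$\rho^*$ or assuming $G$ connected. Kalman and Krauthgamer~\cite{KK} use
the analog of~\eqref{eq:sandwich} for their flow metrics, which are related
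to the $p$-resistances of Alamgir and von Luxburg~\cite{AvL}. The two
halves of the proof of Theorem~\ref{thm:rho} are the usual arguments for
Berge's maximum theorem~\cite{Berge} and Danskin's theorem~\cite{Danskin}.

\section{Discussion}

The proof gives slightly more than the theorem of~\cite{ABPPW}:
Theorem~\ref{thm:potential} includes $p=1$, Theorem~\ref{thm:one} includes
directed graphs, and~\eqref{eq:sandwich} gives an explicit rate of
continuity on all of $[1,\infty]$.

The longer methods do yield by-products that this one does not. Augmenting
paths give an algorithm, and an integer maximum flow when the weights are
integers. The flow chosen here need not be integral; in
Figure~\ref{fig:example} it must split its one unit between the two paths.
Similarly, Clarkson's inequalities bound the distance from a nearly
extremal density to the extremal one, while compactness gives only
convergence. None of these by-products is part of the main theorem.

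\end{document}
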